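\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\vep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Tollmien-Schlichting instability of the Hartmann layer]{A short proof of the Tollmien-Schlichting instability in the Prandtl-Hartmann regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short and elementary proof of the theorem of Liu, Yang and Zhang that the Hartmann layer carries growing Tollmien-Schlichting waves in the Prandtl-Hartmann regime. We keep the pressure in the linearized MHD system and treat the system as a small bounded perturbation of the linearized Prandtl equation. The dispersion relation then follows from an $L^1$-estimate for a scalar second order equation and two explicit profiles. No Airy function, Rayleigh equation or alternating iteration is needed. One argument covers all wave numbers $\vep^{1/8}\ll\al\ll\vep^{1/10}$, a range which contains both cases of the original theorem.
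\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Heisenberg, Tollmien, Schlichting and Lin, it has been understood that a small viscosity can destabilize a shear flow that is stable for the Euler equations, cf. \cite{DR}. We are concerned with this phenomenon for a conducting fluid in the half plane $\{y>0\}$. When the Reynolds number is $\vep^{-1}$, and the magnetic Reynolds number and the Hartmann number are both $\vep^{-1/2}$, the velocity $\vec U=(u_1,u_2)$, the magnetic field $\vec H=(h_1,h_2)$ and the total pressure $p$ obey
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\pa_t\vec U+\vec U\cdot\nabla\vec U+\nabla p-\vep\Delta\vec U=\sqrt\vep\,\vec H\cdot\nabla\vec H,\\
&\pa_t\vec H-\curl(\vec U\times\vec H)+\sqrt\vep\,\curl\curl\vec H=\vec 0,\\
&\dv\vec U=\dv\vec H=0.
\end{aligned}\right.
\end{equation}
This is the Prandtl-Hartmann regime, see \cite{GP}. With the far field velocity normalized to one and $h_\infty\in\R$ given, the Hartmann layer is the steady state
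\begin{equation}\label{ha}
\begin{gathered}
\vec U_s=(U_s(Y),0),\qquad \vec H_s=(H_s(Y),1),\qquad Y=y/\sqrt\vep,\\
U_s(Y)=1-e^{-Y},\qquad H_s(Y)=h_\infty-e^{-Y}.
\end{gathered}
\end{equation}

For the Navier-Stokes equations, Grenier-Guo-Nguyen \cite{GGN} constructed Tollmien-Schlichting waves over boundary layers by solving Rayleigh and Airy equations in alternation. Refinements of this iteration reach the neutral curves, see Chen-Wu-Zhang \cite{CWZ} and, for Poiseuille flow, Li-Wang-Zhang \cite{LWZ}. A brief formal derivation of the dispersion relation is given by Bian-Dai-Grenier \cite{BDG}.

For the MHD system, the instability of \eqref{ha} was proved by Liu-Yang-Zhang \cite{LYZ}, which is the work closest to this one. They approximate the mode by a Rayleigh solution plus a viscous sublayer, with separate constructions for the wave numbers $\al\sim\vep^{1/8}$ and $\al\gg\vep^{1/8}$. The remainder is then obtained by alternating between two decompositions of the Orr-Sommerfeld system, because the magnetic field decays too slowly for the weighted vorticity estimate. Our purpose is to obtain their theorem without this machinery.

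To state the result, we linearize \eqref{mhd} around \eqref{ha} and take the wall to be no-slip and perfectly conducting:
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\pa_t\vec U+U_s\pa_x\vec U+u_2\pa_yU_s\,\vec e_1+\nabla p-\vep\Delta\vec U
=\sqrt\vep\,\big(H_s\pa_x\vec H+h_2\pa_yH_s\,\vec e_1+\pa_y\vec H\big),\\
&\pa_t\vec H+U_s\pa_x\vec H+u_2\pa_yH_s\,\vec e_1-\sqrt\vep\,\Delta\vec H
=H_s\pa_x\vec U+h_2\pa_yU_s\,\vec e_1+\pa_y\vec U,\\
&\dv\vec U=\dv\vec H=0,\qquad \vec U|_{y=0}=(\pa_yh_1,h_2)|_{y=0}=\vec0.
\end{aligned}\right.
\end{equation}
Primes will denote derivatives in $Y$. We look for normal modes
\begin{equation}\label{mode}
(\vec U,\vec H,p)=e^{\frac{i\al}{\sqrt\vep}(x-ct)}\,(\Phi',-i\al\Phi,\Psi',-i\al\Psi,P)(Y).
\end{equation}
Our unknowns are the tangential components $u=\Phi'$ and $h=\Psi'$, and throughout the paper
$$
\Phi=\int_0^Yu,\qquad \Psi=\int_0^Yh,\qquad V=U_s-c,\qquad n=\frac{\al}{\sqrt\vep},\qquad \Delta_\al=\pa_Y^2-\al^2.
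$$
The two momentum equations and the normal component of the induction equation become
\begin{align}
&\tfrac in\Delta_\al u+Vu-U_s'\Phi+P+\tfrac inh'-\sqrt\vep\,(H_sh-H_s'\Psi)=0,\label{m1}\\
&\tfrac in\Delta_\al\Phi+V\Phi+\al^{-2}P'+\tfrac inh-\sqrt\vep\,H_s\Psi=0,\label{m2}\\
&-\Delta_\al\Psi+i\al V\Psi-i\al H_s\Phi-u=0.\label{ind}
\end{align}
The tangential component of the induction equation is the derivative of \eqref{ind}. Hence \eqref{mode} solves \eqref{lin} whenever \eqref{m1}--\eqref{ind} hold and $u(0)=h'(0)=0$.

\begin{theorem}\label{thm}
There are constants $A_0>1$ and $C>0$, depending only on $h_\infty$, with the following property. If $\vep\in(0,1)$ and
\begin{equation}\label{range}
A_0\,\vep^{\frac18}\le\al\le A_0^{-1}\vep^{\frac1{10}},
\end{equation}
then \eqref{lin} has a solution of the form \eqref{mode} with $\Phi\not\equiv0$ and $\Phi,\Psi\in H^k(\R_+)$ for all $k$. Its wave speed $c=c_\vep$ satisfies
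$\frac15\vep^{\frac14}\le\al\im c_\vep\le\frac54\vep^{\frac14}$ and
\begin{equation}\label{asy}
\Big|c_\vep-\al-e^{\frac{\pi i}4}\frac{\vep^{1/4}}{\al}\Big|\le C\theta\,\frac{\vep^{1/4}}{\al},
\qquad\text{where }\ \theta=\frac{\vep^{1/4}}{\al^2}+\frac{\al^5}{\vep^{1/2}}.
\end{equation}
In particular, the conclusion holds for all sufficiently small $\vep$ when $\al=A\vep^{\frac18}$ with fixed $A\ge A_0$, and when $\al=M\vep^\beta$ with fixed $M>0$ and $\beta\in(1/10,1/8)$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{LYZ} asserts the existence of a mode with $\al\im c_\vep\approx\vep^{1/4}$ for $\al=A\vep^{1/8}$, and for $\al=M\vep^\beta$ with $\beta\in(3/28,1/8)$. Since $1/10<3/28$, it is contained in Theorem \ref{thm}. A remark in \cite{LYZ} indicates how a higher order approximation would reach $\beta>1/12$; we make no claim for $\beta<1/10$.
\end{remark}

\begin{remark}
As in \cite{LYZ}, we regard $\al$ as a continuous parameter. The wave is $2\pi$-periodic in $x$ when $n$ is an integer. Thus on $\mathbb T\times\R_+$ every integer frequency $n\in[A_0\vep^{-3/8},A_0^{-1}\vep^{-2/5}]$ is unstable, with growth rate of order $\vep^{-1/4}$.
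\end{remark}

\noindent{\bf Strategy and relation to earlier work:}
\begin{itemize}
\item We do not eliminate the pressure. The total pressure solves a Poisson equation whose source decays like $e^{-Y}$, however slowly the magnetic field decays. This allows us to rewrite \eqref{m1} as
\begin{equation}\label{red}
\CP u=e^{-\al Y}+Ku,\qquad \CP u\triangleq\tfrac inu''+Vu-U_s'\Phi.
\end{equation}
Here $\CP$ is the linearized Prandtl operator. The operator $K$ contains the whole magnetic coupling and has norm $O(\al^2)$ on the unweighted space $W^{1,1}$.

\item The unknown $w=u'+u$ turns $\CP$ into the local operator $\frac in\pa_Y^2+V$ with a Robin condition, whose inverse is bounded on $L^1$ by $2/\im c$. This unknown and its boundary condition are taken from Xie-Yang \cite{XY}, who used them to prove the stability of the Hartmann layer for the boundary layer equations. The underlying cancellation is due to \cite{AWXY,MW}.

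\item The no-slip condition is built in from the start, and the dispersion relation is the zero flux condition $\int_0^\infty u=0$. An $L^1$-bound controls this integral directly, so two elementary profiles are enough to evaluate it. Describing the wave through the displacement induced by a given pressure is the point of view of triple deck theory \cite{S}, see also \cite{DDGM,DG} for rigorous studies of such reduced models. Here it is applied to the full system.

\item Three devices come from \cite{LYZ}: comparing the induction equation with its far field limit, expanding the sublayer around an exponential, and applying Rouch\'e's theorem on a disk that shrinks with $\vep$. No result of \cite{LYZ} or of the other papers cited is used in the proof.
\end{itemize}

Section 2 treats the magnetic field and the pressure. In Section 3 we invert $\CP$ and compute the approximate dispersion relation, and Section 4 completes the proof of Theorem \ref{thm}. The Appendix, which is not needed for the theorem, adapts the argument to the general profiles mentioned in \cite{LYZ}.

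\medskip
\noindent{\bf Notations:} All function spaces are over $\R_+$, and $\|\cdot\|_q$ is the $L^q$-norm. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $h_\infty$. Square roots have positive real part. Set
$$
\delta=\frac{\vep^{1/4}}\al,\qquad \eta=\frac\delta\al,\qquad c_*=\al+e^{\frac{\pi i}4}\delta,\qquad D_*=\{c\in\C\mid|c-c_*|\le\delta/2\}.
$$
Then $\theta=\eta+\al/\eta^2$, and \eqref{range} gives $\theta\le2A_0^{-2}$. From now on we assume only that $\theta$ is sufficiently small, and we take $c\in D_*$. The definitions give
\begin{equation}\label{par}
\frac1n=\al\delta^2,\qquad \eta\le\theta,\qquad \al\le\theta\eta^2,\qquad c=\al(1+O(\eta)),\qquad \frac\delta5\le\im c\le\frac{5\delta}4.
\end{equation}
In particular $\al^{3/2}\le\delta\le\al$ and $\al^2\le\theta^3\eta^3$, so that
\begin{equation}\label{log}
|\log\delta|\lesssim\al^{-1/3}\le\theta\eta/\al .
\end{equation}
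``Holomorphic'' means holomorphic in $c$ near $D_*$. Recall that the inverse of a holomorphic family of invertible bounded operators is holomorphic.

\section{Estimates on the magnetic field and the pressure}

We first record a formula which will be used twice. Let $\re\kappa>0$, $\lambda\ge0$, $F\in L^1$ and $b\in\C$. The only solution in $W^{2,1}$ of
$$
-w''+\kappa^2w=F,\qquad \lambda w(0)-w'(0)=b
$$
is
$$
w=G_{\kappa,\lambda}(F,b)\triangleq\frac{b\,e^{-\kappa Y}}{\kappa+\lambda}
+\frac1{2\kappa}\int_0^\infty\Big(e^{-\kappa|Y-Z|}+\frac{\kappa-\lambda}{\kappa+\lambda}e^{-\kappa(Y+Z)}\Big)F(Z)\dd Z.
$$
We have $|\kappa+\lambda|\ge\max\{|\kappa|,|\kappa-\lambda|\}$, and $\int_0^\infty(e^{-r|Y-Z|}+e^{-r(Y+Z)})\dd Y=2/r$ for $r>0$. Therefore
\begin{equation}\label{G}
\|w\|_\infty\le\frac{\|F\|_1+|b|}{|\kappa|},\qquad \|w\|_1\le\frac{\|F\|_1+|b|}{|\kappa|\re\kappa}.
\end{equation}

Given $u$, we determine the magnetic field from the derivative of \eqref{ind}:
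\begin{equation}\label{heq}
-\Delta_\al h+i\al(Vh+U_s'\Psi)=u'+i\al(H_s\Phi)',\qquad h'(0)=0.
\end{equation}

\begin{lemma}\label{lemh}
For each $u\in W^{1,1}$, problem \eqref{heq} has a unique solution $h\in W^{2,1}$. The linear map $u\mapsto h$ is holomorphic, and $\|h\|_{W^{2,1}}\lesssim\al^{-1}\|u\|_{W^{1,1}}$.
\end{lemma}

\begin{proof}
Let $\xi=(\al^2+i\al(1-c))^{1/2}$, so that $|\xi|\sim\re\xi\sim\al^{1/2}$. Write $h=G_{\xi,0}(F,0)$ with $F\in L^1$. Then \eqref{heq} is equivalent to
$$
F-i\al\big((1-U_s)h-U_s'\Psi\big)=u'+i\al(H_s\Phi)'.
$$
By $|\Psi|\le Y\|h\|_\infty$ and \eqref{G}, the second term on the left has $L^1$-norm $\lesssim\al\|h\|_\infty\lesssim\al^{1/2}\|F\|_1$. By $\|\Phi\|_\infty\le\|u\|_1$, the right side has $L^1$-norm $\lesssim\|u\|_{W^{1,1}}$. As $\al$ is small, there is a unique solution $F$, and $\|F\|_1\lesssim\|u\|_{W^{1,1}}$. Now \eqref{G} and $h''=\xi^2h-F$ give $\al\|h\|_1+\|h''\|_1\lesssim\|F\|_1$, while $\|h'\|_1\lesssim\|h\|_1+\|h''\|_1$. The operator we have inverted is affine in $c$, so its inverse is holomorphic.
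\end{proof}

We turn to the pressure. Denote the left sides of \eqref{m1} and \eqref{m2} by $E_1$ and $E_2$. Differentiation shows that
\begin{equation}\label{div}
E_2'-E_1=\al^{-2}\Delta_\al P+2\big(U_s'\Phi-\sqrt\vep\,H_s'\Psi\big).
\end{equation}
The right side vanishes if we choose
\begin{equation}\label{P}
P=-e^{-\al Y}-Q,\qquad Q(Y)=2\al\int_Y^\infty\sinh\big(\al(Z-Y)\big)\big(U_s'\Phi-\sqrt\vep\,H_s'\Psi\big)(Z)\dd Z.
\end{equation}
With this $P$, and with $h$ given by Lemma \ref{lemh}, equation \eqref{m1} is exactly \eqref{red}, where
$$
Ku\triangleq Q+\tfrac in(\al^2u-h')+\sqrt\vep\,(H_sh-H_s'\Psi).
$$

\begin{proposition}\label{propK}
The linear operator $K:W^{1,1}\to W^{1,1}$ is holomorphic, and $\|K\|\lesssim\al^2$.
\end{proposition}

\begin{proof}
Since $U_s'=H_s'=e^{-Y}$, formula \eqref{P} yields
$$
|Q|+|Q'|\lesssim\al^2e^{-Y}\big(\|u\|_1+\sqrt\vep\,\|h\|_1\big)\lesssim\al^2e^{-Y}\|u\|_{W^{1,1}},
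$$
where we used Lemma \ref{lemh} and $\sqrt\vep=\al/n$. The $W^{1,1}$-norm of the remaining terms is
$$
\lesssim\frac1n\big(\|u\|_{W^{1,1}}+\|h\|_{W^{2,1}}\big)\lesssim\frac1{n\al}\|u\|_{W^{1,1}}=\delta^2\|u\|_{W^{1,1}},
$$
and $\delta\le\al$. Finally, $K$ depends on $c$ only through the map $u\mapsto h$.
\end{proof}

\section{Approximation by the Prandtl equation}

\subsection{Solvability of $\CP$}
For $w\in W^{2,1}$, put
$$
Lw=\tfrac inw''+Vw,\qquad Bw=\tfrac in\big(w'(0)-w(0)\big).
$$

\begin{lemma}\label{lemL}
The map $(L,B):W^{2,1}\to L^1\times\C$ is invertible, and
\begin{equation}\label{res}
\|w\|_1\le\frac2{\im c}\big(\|Lw\|_1+|Bw|\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose a real $\kappa>0$ with $\kappa^2\im c\ge n\|V\|_\infty^2$. Then
$$
|\kappa^2-inV|^2=\kappa^4-2\kappa^2n\im c+n^2|V|^2\le\big(\kappa^2-\tfrac n2\im c\big)^2.
$$
After multiplication by $in$, the problem $Lw=F$, $Bw=b$ reads
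$$
w=G_{\kappa,1}\big(inF+(\kappa^2-inV)w,\ inb\big).
$$
By \eqref{G}, the right side is a contraction of $L^1$. Its unique fixed point lies in $W^{2,1}$ and satisfies
$\kappa^2\|w\|_1\le n(\|F\|_1+|b|)+(\kappa^2-\frac n2\im c)\|w\|_1$. This is \eqref{res}.
\end{proof}

Given $f\in W^{1,1}$, we define $u=Sf$ by
\begin{equation}\label{S}
Lw=f'+f,\qquad Bw=f(0),\qquad u(Y)=\int_0^Ye^{-(Y-Z)}w(Z)\dd Z.
\end{equation}
The last formula implies that $u\in W^{3,1}$ and
\begin{equation}\label{uw}
u(0)=0,\qquad u'+u=w,\qquad \|u\|_{W^{1,1}}\le3\|w\|_1,\qquad \int_0^\infty u=\int_0^\infty w.
\end{equation}

\begin{proposition}\label{propS}
The operator $S:W^{1,1}\to W^{1,1}$ is holomorphic, $\|S\|\lesssim\delta^{-1}$, and $\CP Sf=f$.
\end{proposition}

\begin{proof}
The first two assertions follow from Lemma \ref{lemL}, \eqref{par} and \eqref{uw}. For the third, note that $(\CP u)'=\frac inu'''+Vu'-U_s''\Phi$ and $U_s''+U_s'=0$. Hence
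$$
(\pa_Y+1)\CP u=Lw=(\pa_Y+1)f,\qquad (\CP u)(0)=\tfrac inu''(0)=Bw=f(0),
$$
and so $\CP u=f$.
\end{proof}

The leading part of the solution of \eqref{red} is $u_0\triangleq S(e^{-\al Y})$. By \eqref{S}, the function $w_0=u_0'+u_0$ solves
\begin{equation}\label{w0}
Lw_0=F_0\triangleq(1-\al)e^{-\al Y},\qquad Bw_0=1.
\end{equation}
We approximate $w_0$ by a slow mode, which accounts for $F_0$, plus a fast mode, which accounts for the boundary datum.

\subsection{Slow mode}
Neglecting the viscosity, we take $w^s\triangleq F_0/V$.

\begin{lemma}\label{lems}
We have $\|w^s-F_0\|_1\lesssim|\log\delta|$ and $\|Lw^s-F_0\|_1+|Bw^s|\lesssim\al$.
\end{lemma}

\begin{proof}
The substitution $t=U_s(Y)$ and the bound $\im c\ge\delta/5$ give
$$
\int_0^\infty\frac{U_s'}{|V|}\dd Y=\int_0^1\frac{\dd t}{|t-c|}\lesssim|\log\delta|,\qquad
\int_0^\infty\frac{U_s'}{|V|^3}\dd Y=\int_0^1\frac{\dd t}{|t-c|^3}\lesssim\delta^{-2}.
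$$
Since $1-U_s=U_s'$ and $|c|\lesssim\al$, the first claim follows from the identity
$$
w^s-F_0=\frac{F_0}{1-c}\Big(c+\frac{1-U_s}V\Big).
$$
In particular $\|w^s\|_1\lesssim\al^{-1}$. Next, $|V|\lesssim1$ implies $|(w^s)''|\lesssim\al^2|w^s|+U_s'|V|^{-3}$. As $1/n=\al\delta^2$, we obtain
\begin{equation*}
\|Lw^s-F_0\|_1=\frac1n\|(w^s)''\|_1\lesssim\frac{\al+\delta^{-2}}n\lesssim\al,\qquad
|Bw^s|\lesssim\frac1{n|c|^2}\lesssim\al.\qedhere
\end{equation*}
\end{proof}

\subsection{Fast mode}
Let $\varpi=(-inc)^{1/2}$, so that $\frac in\varpi^2=c$, and let $\mu=(c\varpi)^{-1}$. By \eqref{par},
\begin{equation}\label{mu}
\varpi=e^{-\frac{\pi i}4}\delta^{-1}(1+O(\eta)),\qquad \mu=e^{\frac{\pi i}4}\eta\,(1+O(\eta)).
\end{equation}
We define
$$
w^f(Y)\triangleq-\frac\varpi c\,W(\varpi Y),\qquad W(z)=e^{-z}\big(1+\mu q_1(z)+\mu^2q_2(z)\big),
$$
where
$$
q_1=\frac{z^2+z+1}4,\qquad q_2=\frac{3z^4+10z^3+21z^2+21z+21}{96}.
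$$
With $q_0=1$, these polynomials satisfy $q_k''-2q_k'=-zq_{k-1}$ and $q_k'(0)=q_k(0)$ for $k=1,2$. Consequently
\begin{equation}\label{W}
W''-W+\mu zW=\mu^3zq_2e^{-z},\qquad W'(0)=-1.
\end{equation}

\begin{lemma}\label{lemf}
We have $\|w^f\|_1\lesssim\al^{-1}$, $\|Lw^f\|_1+|Bw^f-1|\lesssim\eta^3+\al$, and
$$
c\int_0^\infty w^f=-1-e^{\frac{\pi i}4}\eta+O(\eta^2).
$$
\end{lemma}

\begin{proof}
By \eqref{mu}, $|w^f|\lesssim(\al\delta)^{-1}e^{-Y/(2\delta)}$, which gives the first bound. With $z=\varpi Y$ we have $Y=c\mu z$, so \eqref{W} yields
$$
Lw^f=-\varpi\mu^3zq_2(z)e^{-z}+(U_s-Y)w^f,\qquad Bw^f=1-\tfrac inw^f(0).
$$
Since $|U_s-Y|\le Y^2$, it follows that $\|Lw^f\|_1\lesssim\eta^3+\delta^2/\al$ and $|Bw^f-1|\lesssim\delta$. The second bound follows from $\delta\le\al$. Finally, $\int_0^\infty z^ke^{-z}\varpi\dd Y=k!$ gives
$$
-c\int_0^\infty w^f=1+\frac{2+1+1}4\,\mu+O(|\mu|^2),
$$
and we conclude by \eqref{mu}.
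\end{proof}

\subsection{Approximate dispersion relation}

\begin{proposition}\label{prop0}
Uniformly for $c\in D_*$,
$$
\|u_0\|_{W^{1,1}}\lesssim\al^{-1},\qquad \al c\int_0^\infty u_0=c-c_*+O(\theta\delta).
$$
\end{proposition}

\begin{proof}
Apply \eqref{res} to $w_0-w^s-w^f$. By \eqref{w0} and Lemmas \ref{lems} and \ref{lemf},
$$
\|w_0-w^s-w^f\|_1\lesssim\frac{\eta^3+\al}\delta=\frac{\theta\eta}\al.
$$
Together with Lemma \ref{lems} and \eqref{log}, this gives $\|w_0-F_0-w^f\|_1\lesssim\theta\eta/\al$. By \eqref{uw} we obtain the bound on $u_0$. Moreover, $\int_0^\infty F_0=\al^{-1}-1$ and $1\le\theta\eta/\al$, so
$$
\al c\int_0^\infty u_0=c-\al\big(1+e^{\frac{\pi i}4}\eta+O(\eta^2)\big)+O(\theta\eta\al).
$$
Since $\al\eta=\delta$ and $\eta\le\theta$, the right side is $c-c_*+O(\theta\delta)$.
\end{proof}

\section{Construction of the growing mode}

\begin{proof}[Proof of Theorem \ref{thm}]
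\emph{Step 1. The wave speed.} By Propositions \ref{propK} and \ref{propS},
$$
\|SK\|\lesssim\al^2/\delta=\al/\eta\le\theta\eta.
$$
Hence $u\triangleq(I-SK)^{-1}u_0$ is well defined and holomorphic, and $\|u-u_0\|_{W^{1,1}}\lesssim\theta\eta/\al$. Proposition \ref{prop0} then shows that the holomorphic function
$$
\Gamma(c)\triangleq\al c\int_0^\infty u
$$
satisfies $|\Gamma(c)-(c-c_*)|\le C_1\theta\delta$ on $D_*$, with $C_1$ depending only on $h_\infty$. Take $A_0$ so large that $2C_1\theta\le1/2$. By Rouch\'e's theorem, $\Gamma$ has a zero $c_\vep$ with $|c_\vep-c_*|<2C_1\theta\delta$. This is \eqref{asy}. The bounds on $\al\im c_\vep$ follow from \eqref{par} and $\al\delta=\vep^{1/4}$.

\smallskip
\emph{Step 2. The equations.} Fix $c=c_\vep$, so that $\Phi(\infty)=0$. Define $h$ by \eqref{heq} and $P$ by \eqref{P}. Since $u=S(e^{-\al Y}+Ku)$, we have $u\in W^{3,1}$ and $u(0)=0$, and \eqref{red} holds. Thus $u\not\equiv0$ and \eqref{m1} is satisfied. The left side of \eqref{ind} is constant by \eqref{heq}, and it vanishes at $Y=0$ because $u(0)=h'(0)=0$. So \eqref{ind} is satisfied too.

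It remains to check \eqref{m2}. Its left side $E_2$ is constant by \eqref{div}. The functions $\Phi$ and $\Psi$ are bounded and have limits at infinity, while $u,u',h,h',P',1-U_s$ and $H_s-h_\infty$ are integrable. Therefore \eqref{ind} and the definition of $E_2$ give
\begin{equation}\label{far}
(1-c-i\al)\Psi-h_\infty\Phi\in L^1,\qquad
\Big(1-c-\frac{i\al^2}n\Big)\Phi-\sqrt\vep\,h_\infty\Psi-E_2\in L^1.
\end{equation}
Both expressions must tend to zero at infinity. As $\Phi(\infty)=0$, the first gives $\Psi(\infty)=0$, and then the second gives $E_2=0$.

\smallskip
\emph{Step 3. Decay and regularity.} With $E_2=0$, the coefficients of $(\Psi,\Phi)$ in \eqref{far} form a matrix of determinant $1+O(\al)$. Hence $\Phi,\Psi\in L^1$, and so $\Phi,\Psi\in W^{3,1}$. Equations \eqref{div}, \eqref{ind} and \eqref{m1} express $P''$, $\Psi''$ and $\Phi'''$ through derivatives of lower order. By induction, $\Phi,\Psi,P\in W^{k+1,1}\subset H^k$ for every $k$.
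\end{proof}

\section{Appendix: other profiles}

The identity $U_s''=-U_s'$ shortens the proof but is not essential to it. Let $U_s\in C^3$ and $H_s\in C^2$ be real functions on $[0,\infty)$ such that, for some $s_0>0$,
\begin{equation}\label{gen}
\begin{gathered}
U_s(0)=0,\qquad U_s'(0)=U_s(\infty)=1,\qquad H_s(\infty)=h_\infty,\qquad U_s''\le0,\\
U_s'\sim e^{-s_0Y},\qquad |U_s''|+|U_s'''|+|H_s'|+|H_s''|\lesssim U_s'.
\end{gathered}
\end{equation}
These conditions are implied by the structural assumptions listed after Theorem 1.1 in \cite{LYZ}. In this section constants may depend on the profiles.

\begin{proposition}
Under \eqref{gen}, Theorem \ref{thm} holds with $\Phi,\Psi\in W^{3,1}\subset H^2$, and with $\theta^{1/2}$ in place of $\theta$ in the bound \eqref{asy}.
\end{proposition}

\begin{proof}
Section 2 and the recovery of the mode in Section 4, up to the regularity $W^{3,1}$, use only the exponential decay in \eqref{gen}. We modify the change of unknown. Let
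$$
\sigma=n^{-1/2}\le\theta^{1/2}\eta\delta,\qquad \rho(Y)=\exp\int_0^1\log U_s'(Y+\sigma t)\dd t,\qquad a=-\rho'/\rho\ge0.
$$
The first two derivatives of $\log U_s'$ are bounded, so
$$
\rho=U_s'(1+O(\sigma)),\qquad |a|+|a'|+\sigma|a''|\lesssim1,\qquad |U_s''+aU_s'|\lesssim\sigma U_s'.
$$
The operator $Tw=\rho\int_0^Yw/\rho$ is bounded from $L^1$ to $W^{1,1}$, and $(\pa_Y+a)Tw=w$. Set
$$
Ru=\tfrac in\big(a'u+T(a'u'-aa'u)\big)+T\big((U_s''+aU_s')\Phi\big).
$$
Then $\|R\|\lesssim(n\sigma)^{-1}+\sigma=2\sigma$ on $W^{1,1}$. For $u=Tw$ we have $(\pa_Y+a)(u''+a'u)=w''-a'u'+aa'u$, and therefore
$$
(\pa_Y+a)(\CP+R)u=Lw,\qquad \big((\CP+R)u\big)(0)=\tfrac in\big(w'(0)-a(0)w(0)\big).
$$
Take the last expression as $Bw$. Lemma \ref{lemL} holds with $G_{\kappa,a(0)}$ in its proof. In \eqref{S} we use $f'+af$ and $u=Tw$, and Proposition \ref{propS} holds for $\CP+R$. Accordingly, we replace $K$ by $K+R$, and $\|S(K+R)\|\lesssim\theta^{1/2}\eta$.

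Now $F_0=(a-\al)e^{-\al Y}$. In Lemma \ref{lems}, the derivatives of $a$ add $O((n\sigma\al)^{-1})=O(\theta^{1/2}\eta^2)$ to the residual, and Lemma \ref{lemf} is unchanged. Thus $\|w_0-F_0-w^f\|_1\lesssim\theta^{1/2}\eta/\al$. To compute the flux, note first that $TF_0=e^{-\al Y}-\rho/\rho(0)$ has integral $\al^{-1}+O(1)$. Next, $\int_0^\infty Tw^f=\int_0^\infty mw^f$ with $m=\rho^{-1}\int_Y^\infty\rho$. Since $m(0)=1+O(\sigma)$ and $m'=am-1$ is bounded, this equals $\int_0^\infty w^f+O(1)$. Hence Proposition \ref{prop0} and Step 1 of Section 4 hold with $\theta^{1/2}$ in place of $\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWXY} R. Alexandre, Y.-G. Wang, C.-J. Xu and T. Yang, Well-posedness of the Prandtl equation in Sobolev spaces, \emph{J. Amer. Math. Soc.} 28 (2015), 745--784.

\bibitem{BDG} D. Bian, S. Dai and E. Grenier, The dispersion relation of Tollmien-Schlichting waves, arXiv:2511.13438.

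\bibitem{CWZ} Q. Chen, D. Wu and Z. Zhang, Tollmien-Schlichting waves near neutral stable curve, arXiv:2502.02258.

\bibitem{DDGM} A.-L. Dalibard, H. Dietert, D. G\'erard-Varet and F. Marbach, High frequency analysis of the unsteady Interactive Boundary Layer model, arXiv:1710.04510.

\bibitem{DG} H. Dietert and D. G\'erard-Varet, On the ill-posedness of the triple deck model, arXiv:2105.02053.

\bibitem{DR} P. G. Drazin and W. H. Reid, \emph{Hydrodynamic Stability}, 2nd ed., Cambridge University Press, 2004.

\bibitem{GP} D. G\'erard-Varet and M. Prestipino, Formal derivation and stability analysis of boundary layer models in MHD, \emph{Z. Angew. Math. Phys.} 68 (2017), Art. 76.

\bibitem{GGN} E. Grenier, Y. Guo and T. Nguyen, Spectral instability of characteristic boundary layer flows, \emph{Duke Math. J.} 165 (2016), 3085--3146.

\bibitem{LWZ} H. Li, Y. Wang and Z. Zhang, Neutral curves and traveling waves in plane Poiseuille flow, arXiv:2607.21265.

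\bibitem{LYZ} C.-J. Liu, T. Yang and Z. Zhang, Analysis of the Tollmien-Schlichting wave in the Prandtl-Hartmann regime, \emph{J. Math. Pures Appl.} 165 (2022), 58--105; arXiv:2110.04979.

\bibitem{MW} N. Masmoudi and T. K. Wong, Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods, \emph{Comm. Pure Appl. Math.} 68 (2015), 1683--1741.

\bibitem{S} F. T. Smith, On the non-parallel flow stability of the Blasius boundary layer, \emph{Proc. Roy. Soc. London Ser. A} 366 (1979), 91--109.

\bibitem{XY} F. Xie and T. Yang, Global-in-time stability of 2D MHD boundary layer in the Prandtl-Hartmann regime, \emph{SIAM J. Math. Anal.} 50 (2018), 5749--5760.

\end{thebibliography}
\end{document}
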